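\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Characterization of min-max formulas]{Min-max formulas for nonconvex effective Hamiltonians: a necessary and sufficient condition}
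\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be continuous and coercive on $\R^n$, and let $\theta>0$. We determine when the effective Hamiltonian of $H(p)-V(x)$ decomposes into quasiconvex and quasiconcave effective Hamiltonians for all periodic $V$ of oscillation $\theta$. First, we extend the min-max formula of Qian, Tran and Yu to Hamiltonians described by a finite tree of convex sets. Second, we prove that for $n\geq2$ no other Hamiltonian has a decomposition formula of any form. The same condition is equivalent to invariance of the effective Hamiltonian under $V(x)\mapsto V(-x)$, and hence, for even $H$, to its evenness. The criterion for $n=1$ is different and is obtained in the appendix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $H\in C(\R^n)$ be coercive and let $V\in C(\T^n)$. We say that a function $u$ on $\R^n$ has \emph{slope} $p$ if $u(x)-p\cdot x$ is periodic. By Lions, Papanicolaou and Varadhan \cite{LPV}, there is exactly one number $\ol H_V(p)$ for which
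\begin{equation}\label{cell}
H(Du)-V(x)=\ol H_V(p)\quad\text{in }\R^n
\end{equation}
has a viscosity solution of slope $p$. Such a solution is Lipschitz and is called a corrector. The effective Hamiltonian $\ol H_V$ governs the limit of $u^\ep_t+H(Du^\ep)-V(x/\ep)=0$ as $\ep\to0$. We drop the subscript when $V$ is fixed.

For nonconvex $H$, the shape of $\ol H$ is well understood only when $n=1$; see Armstrong, Tran, Yu \cite{ATY2}, Gao \cite{G1} and Yilmaz \cite{Y}. In higher dimensions, the case $H=(|p|^2-1)^2$ was treated in \cite{ATY1}. Qian, Tran and Yu \cite[Theorem 2.6]{QTY} then considered piecewise monotone radial profiles whose local minima decrease and whose local maxima increase with $|p|$. They expressed $\ol H$ as a min-max of constants and of quasiconvex and quasiconcave effective Hamiltonians. They also showed that an arbitrary hump over a convex base at the level $\min H$ disappears once $\osc V$ reaches its height \cite[Corollary 2.4]{QTY}. Gao \cite{G2} extended the min-max formula to uneven, nonseparable and random Hamiltonians, generated by a chain of quasiconvex and quasiconcave pieces with monotone contact values.

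All these conditions are sufficient ones. Write $\check V(x)=V(-x)$. The following problems were left open.
\begin{itemize}
\item Which $H$ have a decomposition formula, and for which even $H$ is $\ol H$ even \cite[Section 2.4]{QTY}? As observed there, a decomposition forces $\ol H_V=\ol H_{\check V}$. This identity fails in a one-dimensional example of Luo, Tran and Yu \cite{LTY}.
\item For $n=1$, that example does decompose when $\osc V$ is small. Does this ``conditional decomposition'' persist for $n\geq2$ \cite[Remark 4]{QTY}?
\item When does homogenization commute with changing the sign of the Hamiltonian? Seeger \cite[Section 4.1]{See} raised this for pathwise equations and noted that it is equivalent to invariance under reflection of the medium.
\end{itemize}

\subsection{Main results}
We treat these problems for each oscillation separately.

\begin{defn}
Let $\theta>0$. We call $H$ \emph{$\theta$-reversible} if $\ol H_V=\ol H_{\check V}$ for every $V\in C(\T^n)$ with $\osc V=\theta$. We call $H$ \emph{$\theta$-decomposable} if there are a family $(H_i)$ of quasiconvex or quasiconcave Hamiltonians and a map $\mathcal G$ such that, for every such $V$,
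\[
\ol H_V=\mathcal G\big(((\ol{H_i})_V)_i,\ \min V,\ \max V\big).
\]
The family may be infinite and $\mathcal G$ is arbitrary.
\end{defn}

If $H$ is even, then $\ol H_{\check V}(p)=\ol H_V(-p)$, so reversibility means that $\ol H_V$ is even.

In Section 2 we define \emph{$\theta$-nested} Hamiltonians. Roughly, such an $H$ descends quasiconvexly to its minimum level. On that level stand any number of humps with convex bases. Each hump rises quasiconcavely to its top level, where it may contain convex wells, and so on. Nothing is required inside a hump or well of oscillation at most $\theta$. Theorem \ref{thm:formula} gives an explicit finite min-max formula for these Hamiltonians whenever $\osc V\geq\theta$.

Our main result, Theorem \ref{thm:main}, says that this class cannot be enlarged. \emph{For every $n\geq2$, every continuous coercive $H$ and every $\theta>0$,}
\[
\text{$H$ is $\theta$-nested}\iff\text{$H$ is $\theta$-decomposable}\iff\text{$H$ is $\theta$-reversible}.
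\]
No symmetry, smoothness or piecewise monotonicity is assumed. For radial $H$ we compute the exact threshold in $\theta$ (Corollary \ref{cor:radial}). In particular, the conditional decomposition fails for $n\geq2$ at every oscillation. The appendix contains the characterization for $n=1$. Unlike \cite{G2}, we consider only separable Hamiltonians in periodic media.

Most of the work lies in the necessity part. Section 3 develops two ways to break the symmetry. The first builds on the one-dimensional hysteresis of \cite{ATY2,LTY} and forces level sets to be convex. The second is two-dimensional, and it detects Hamiltonians that are reversible along every line.

\section{Min-max formulas}

\subsection{Preliminaries}
From now on, a Hamiltonian is a continuous $H$ such that $H$ or $-H$ is coercive. Differential inequalities are meant in the viscosity sense. The function $u^*(x)=-u(-x)$ has the same slope as $u$, and $D^\pm u^*(x)=D^\mp u(-x)$. Hence \eqref{cell} is solvable for both signs and, as in \cite{See},
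\begin{equation}\label{sign}
\ol{(-H)}_{-V}=-\ol H_{\check V}.
\end{equation}
In particular, $H$ is $\theta$-reversible if and only if $-H$ is.

We use the following standard facts (see \cite{T}). A subsolution of $H(Du)-V=\mu$ of slope $p$ gives $\ol H_V(p)\leq\mu$, and a supersolution gives $\ol H_V(p)\geq\mu$. The number $\ol H_V(p)$ is monotone in $H-V$ and continuous in $V$. It is also continuous under locally uniform convergence of uniformly coercive $H$. Moreover,
\begin{equation}\label{bounds}
\inf H-\min V\leq\ol H_V(p)\leq H(p)-\min V,\qquad \ol H_V(p)\leq\sup H-\max V.
\end{equation}
For Lipschitz $u$, the Clarke gradient at $x$ is the convex hull of the limits of $Du(x_k)$ as $x_k\to x$. It contains $D^\pm u(x)$.

The next lemma combines the Barron--Jensen property \cite{BJ} with the reflection used in \cite{QTY,G2}.

\begin{lem}\label{lem:qc}
If $\Phi$ is a quasiconvex or quasiconcave Hamiltonian, then $\ol\Phi_V=\ol\Phi_{\check V}$. If $\Phi$ is quasiconvex, there is a Lipschitz $w$ of slope $p$ such that $\Phi(q)-V(x)=\ol\Phi_V(p)$ for all $x$ and all $q\in D^+w(x)$.
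\end{lem}

\begin{proof}
Let $\Phi$ be quasiconvex, and let $u$ be a corrector for $\check V$ at the level $\mu=\ol\Phi_{\check V}(p)$. By quasiconvexity, $\Phi\leq\mu+\check V(x)$ on the Clarke gradient at $x$, so equality holds on $D^-u(x)$. Thus $w=u^*$ satisfies $\Phi=\mu+V(x)$ on $D^+w(x)$. This gives $\ol\Phi_V\leq\ol\Phi_{\check V}$, and equality follows by symmetry. For quasiconcave $\Phi$, use \eqref{sign}.
\end{proof}

We also need to confine gradients to a convex set. For $n=1$, the mean value property in \cite{ATY2} serves this purpose.

\begin{lem}\label{lem:trap}
Let $K$ be bounded, open and convex, let $p\in K$, and let $u$ be continuous with $u-p\cdot x$ bounded. If all the sets $D^-u(x)$ avoid a fixed neighborhood of $\partial K$, then $D^\pm u(x)\subset K$ for all $x$. The same holds with $D^+u$ in the hypothesis.
\end{lem}

\begin{proof}
Choose a strictly convex compact $Q\subset K$, with $p$ in its interior and $\partial Q$ in that neighborhood. Its support function $\sigma$ is $C^1$ away from $0$, with $D\sigma\in\partial Q$. For fixed $x$, the function $y\mapsto u(y)+\sigma(x-y)$ tends to $+\infty$. A minimizer $y\neq x$ would give $D\sigma(x-y)\in D^-u(y)$, which is excluded. Hence $u(x)-u(y)\leq\sigma(x-y)$ for all $x,y$, and $D^\pm u\subset Q$. For the last assertion, consider $u^*$.
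\end{proof}

\subsection{Basic case}
A \emph{hump} of $H$ is a bounded open convex set $K$ such that $H=\min_{\ol K}H$ on $\partial K$. A \emph{well} of $H$ is a hump of $-H$. We also count $\R^n$ as a well if $H$ is coercive, and as a hump if $-H$ is coercive. For a hump $K$ and a well $J$, let $H^K$ and $H^J$ agree with $H$ on $K$ and $J$, respectively, and set
\[
H^K=\min_{\ol K}H-\dist(\cdot,K)\ \text{ off }K,\qquad H^J=\max_{\ol J}H+\dist(\cdot,J)\ \text{ off }J.
\]

\begin{lem}\label{lem:basic}
Let $H$ be coercive, $m=\min H$, and let $\cK$ be a family of humps with $H=m$ on their boundaries. Let $\Phi=m$ on $\bigcup\cK$ and $\Phi=H$ elsewhere. If $\Phi$ is quasiconvex, then for every $V\in C(\T^n)$,
\[
\ol H=\max\Big\{\ol\Phi,\ \sup_{K\in\cK}\ol{H^K}\Big\}.
\]
The humps with $\osc_KH\leq\osc V$ may be omitted from the supremum.
\end{lem}

\begin{proof}
The set $\bigcup\cK$ is bounded and $H=m$ on its boundary, so $\Phi$ is continuous and coercive. Normalize $\min V=0$.

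\step1 Since $H\geq\Phi$ and $H\geq H^K$, the inequality ``$\geq$'' holds. By \eqref{bounds}, $\ol\Phi\geq m$, while $\ol{H^K}\leq m$ if $\osc_KH\leq\osc V$. This proves the last assertion.

\step2 Let $p\in K\in\cK$. We may assume $\ol H(p)>m$. A corrector $u$ then satisfies $H\geq\ol H(p)>m$ on $D^-u$, so $D^\pm u\subset K$ by Lemma \ref{lem:trap}. Thus $u$ is also a corrector for $H^K$, and $\ol H(p)=\ol{H^K}(p)$.

\step3 Let $p\notin\bigcup\cK$ and $\mu>\ol\Phi(p)$. We show that $\ol H(p)\leq\mu$ by the patching argument of \cite{QTY}. If $\mu\geq\Phi(p)=H(p)$, use \eqref{bounds}. Otherwise $\ol\Phi_{sV}(p)=\mu$ for some $s\in(0,1)$. Lemma \ref{lem:qc} gives $w$ of slope $p$ with $\Phi(q)=\mu+sV(x)>m$ for $q\in D^+w(x)$. For such $q$ we have $H(q)=\Phi(q)\leq\mu+V(x)$, so $w$ is the required subsolution.
\end{proof}

\subsection{General case}

\begin{defn}\label{def:nested}
The \emph{$\theta$-nested} wells and humps of $H$ are those obtained in finitely many generations from the following rules.
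\begin{itemize}
\item[(N1)] A well or hump on which $\osc H\leq\theta$ is $\theta$-nested.
\item[(N2)] Let $J$ be a well with $\osc_JH>\theta$, and let $m=\min_JH$. Let $\cK$ be a possibly empty family of $\theta$-nested humps in $J$, with $H=m$ on their boundaries, only finitely many of which have oscillation greater than $\theta$. Let $\Phi^J=m$ on $\bigcup\cK$ and $\Phi^J=H^J$ elsewhere. If $\Phi^J$ is quasiconvex on $J$, then $J$ is $\theta$-nested.
\item[(N3)] The same rule holds with wells and humps, minima and maxima, and quasiconvexity and quasiconcavity exchanged.
\end{itemize}
A coercive $H$ is \emph{$\theta$-nested} if the well $\R^n$ is.
\end{defn}

Note that $\Phi^J$ is then quasiconvex on all of $\R^n$. The members of $\cK$ of oscillation greater than $\theta$ are called the \emph{children} of $J$, and likewise for humps. This gives a finite tree with root $\R^n$. Starting from the leaves, define for wells $J$ and humps $K$
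\begin{equation}\label{formula}
\begin{aligned}
\cF_J&=\max\big\{\ol{\Phi^J},\ \cF_{K'}\ (K'\text{ a child of }J)\big\},\\
\cF_K&=\min\big\{\ol{\Phi^K},\ \cF_{J'}\ (J'\text{ a child of }K)\big\}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:formula}
If $H$ is $\theta$-nested, then $\ol H=\cF_{\R^n}$ for every $V\in C(\T^n)$ with $\osc V\geq\theta$.
\end{thm}

\begin{proof}
By induction from the leaves, $\ol{H^J}=\cF_J$ and $\ol{H^K}=\cF_K$. For a well, the inductive step is Lemma \ref{lem:basic} applied to $H^J$. For a hump, apply that lemma to $-H^K$ and $-\check V$, and use \eqref{sign}.
\end{proof}

\begin{rem}
Theorem 2.6 of \cite{QTY} is the case of a chain of concentric balls. Its constants are absorbed in \eqref{formula}, because the effective Hamiltonian of $\max\{\Phi,m\}$ is $\max\{\ol\Phi,m-\min V\}$. Corollary 2.4 of \cite{QTY} is the case of one hump satisfying (N1).
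\end{rem}

\section{Breakdown of symmetry}

\subsection{Sections and reachable gradients}

\begin{lem}\label{lem:section}
If $H$ is $\theta$-reversible, so is $F(\xi)=H(p+L\xi)$ for every $p\in\R^n$ and every injective linear map $L:\R^k\to\R^n$.
\end{lem}

\begin{proof}
By continuity we may assume that $NL$ has integer entries for some positive integer $N$. Given $W\in C(\T^k)$, the potential $V(x)=W(NL^Tx)$ is $\Z^n$-periodic and has the same range as $W$. If $w$ is a corrector for $F-W$, then $p\cdot x+N^{-1}w(NL^Tx)$ is one for $H-V$. Hence $\ol F_W(\xi)=\ol H_V(p+L\xi)$, and likewise for $\check W$ and $\check V$.
\end{proof}

We may therefore change affine coordinates in $p$, and use any period lattice in $x$.

Let $O\subset\R^n$ be open and $p\in O$. Let $\cR(O,p)$ be the set of $q$ for which there is a Lipschitz $u$ such that
\begin{equation}\label{reach}
\begin{cases}
u-p\cdot x\text{ has compact support, and }Du=q\text{ near }0,\\
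\text{all the sets }D^-u(x)\text{ lie in one compact subset of }O.
\end{cases}
\end{equation}
By adding a translate of $\ep u(x/\ep)-p\cdot x$, we can \emph{insert} $u$ into any function that has gradient $p$ on some ball.

\begin{lem}\label{lem:reach}
The set $\cR=\cR(O,p)$ is a union of components of $O$. It contains the component of $p$ and depends only on that component. Moreover,
\[
\cR=O\cap\conv\cR,\qquad O\cap\partial(\conv\cR)=\emptyset.
\]
If $K\ni p$ is bounded, open and convex, and $O\cap\partial K=\emptyset$, then $\cR\subset K$.
\end{lem}

\begin{proof}
Insertion shows that the relation $q\in\cR(O,p)$ is transitive. If $\zeta$ is a cutoff function equal to $1$ near $0$, the gradient of $p\cdot x+\zeta(x)(q-p)\cdot x$ stays within $C|q-p|$ of $p$. So nearby points of $O$ reach each other, which proves the statements about components.

Let $q\in O\cap\conv\cR$. As $\cR$ is open, $q$ is interior to the convex hull of finitely many $q_i\in\cR$. Take the corresponding $u_i$ and put $u=\min_i(u_i-u_i(0))$. Then $D^-u(x)\subset\bigcup_iD^-u_i(x)$, and $u-p\cdot x$ is constant outside a ball. On a small ball $B_r$,
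\[
u=\min_i q_i\cdot x\leq q\cdot x-\eta|x|\quad\text{for some }\eta>0.
\]
Replace $u$ on $B_r$ by $\min\{u,\,q\cdot x-\eta r/2\}$. After subtracting a constant we obtain \eqref{reach}, so $q\in\cR$.

A component of $O$ meeting $\partial(\conv\cR)$ would meet $\conv\cR$, and so would lie in $\cR$. This is impossible, since $\conv\cR$ is open. The last assertion follows from Lemma \ref{lem:trap}.
\end{proof}

We write $\cR_c(p)=\cR(\{H>c\},p)$, or $\cR_c(A)$ if $A$ is the component of $p$. By the compactness requirement in \eqref{reach}, $\cR_c(p)$ increases to $\cR_m(p)$ as $c\downarrow m$.

\subsection{A one-dimensional mechanism}
Four points $p_1,p_2,p_3,p_4$, in this order on a line, form a \emph{fold} if
\[
H(p_1)<\min_{[p_2,p_4]}H,\qquad H(p_2)>H(p_3),\qquad\max_{[p_1,p_3]}H<H(p_4).
\]

\begin{lem}\label{lem:fold}
Let $b=a+\theta$. Suppose that $H$ has a fold such that
\begin{itemize}
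\item[(i)] $a<\min_{[p_2,p_4]}H$ and $\max_{[p_1,p_3]}H<b$;
\item[(ii)] for some $\gamma\in[a,b]$ with $H(p_1)<\gamma<H(p_4)$, the component of $p_1$ in $\{H<\gamma\}$ meets $\{H<a\}$;
\item[(iii)] $\cR_a(p_4)$ meets $\{H>b\}$.
\end{itemize}
Then $H$ is not $\theta$-reversible.
\end{lem}

\begin{proof}
We may assume that $p_4-p_1$ is a positive multiple of $e_1$. We construct $V$ with range $[a,b]$, and $u^\pm$ with a common slope $p$, such that for some $\ep>0$
\begin{equation}\label{pair}
H\geq V(x)+\ep\ \text{ on }D^-u^+(x),\qquad H\leq V(x)-\ep\ \text{ on }D^-u^-(x).
\end{equation}
Then $u^+$ and $(u^-)^*$ show that $\ol H_V(p)\geq\ep>-\ep\geq\ol H_{\check V}(p)$.

\step1 Choose $\gamma_-,\gamma_0,\gamma_+\in[a,b]$ with
\[
H(p_1)<\gamma_-<\min_{[p_2,p_4]}H,\quad H(p_3)<\gamma_0<H(p_2),\quad\max_{[p_1,p_3]}H<\gamma_+<H(p_4).
\]
As $x_1$ increases, let the triple $(Du^+,V,Du^-)$ run through the cycle
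\begin{align*}
&(p_4,\gamma,p_1)\to(p_4,\gamma_+,p_1)\to(p_4,\gamma_+,p_3)\to(p_4,\gamma_0,p_3)\Rightarrow(p_2,\gamma_0,p_3)\\
&\qquad\Rightarrow(p_2,\gamma_0,p_1)\to(p_2,\gamma_-,p_1)\to(p_4,\gamma_-,p_1)\to(p_4,\gamma,p_1).
\end{align*}
Here $\to$ is linear interpolation and $\Rightarrow$ is a jump. Throughout the cycle, $H(Du^-)<V<H(Du^+)$. Each jump is a concave kink, at which the subdifferential is empty. Thus \eqref{pair} holds.

The difference $u^+_{x_1}-u^-_{x_1}$ is positive in the first state and negative in the fifth. Let the triple rest in these two states on intervals whose positive lengths make the means of $Du^+$ and $Du^-$ equal. Then rescale the period to $1$.

\step2 We adjust the range of $V$ inside a small ball, repeated periodically, on which the triple is $(p_4,\gamma,p_1)$. Each of the following changes is made on a smaller ball than the previous one.

By (ii) and Lemma \ref{lem:reach}, an insertion with subdifferentials in $\{H<\gamma\}$ makes $u^-$ affine with $H(Du^-)<a$ on a ball. There we lower $V$ continuously, so that $V=a$ on a ball. By (iii), an insertion with subdifferentials in $\{H>a\}$ then makes $u^+$ affine with $H(Du^+)>b$ on a ball. There we raise $V$ to $b$. Each change preserves \eqref{pair}, with a smaller $\ep$.
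\end{proof}

\subsection{Convexity of level sets}
Call a number \emph{ordinary} if it is not the value of $H$ at a local maximum or minimum point, strict or not. Every other number is the maximum or minimum of $H$ on a rational ball. So all but countably many numbers are ordinary. For the rest of this section we assume:
\begin{itemize}
\item[(A)] $n\geq2$, $H$ is $\theta$-reversible, $c$ is ordinary, $A$ is a bounded component of $\{H>c\}$, and $\cR_c(A)$ meets $\{H>c+\theta\}$.
\end{itemize}

\begin{prop}\label{prop:ring}
Assume {\rm(A)}. Let $d\in(c,c+\theta)$ be ordinary, with $d<\max_AH$. Then there is a continuous quasiconcave function $G$ from $\R^n$ onto $[c,d]$ such that $\{G>c\}=\conv A$, and $\{c<G<d\}$ is a subset of $A$ on which $G=H$.
\end{prop}

\begin{proof}
In Steps 1--5, $d$ is any ordinary number in $(c,c+\theta)$.

\step1 \emph{Excluded folds.} Let $\gamma=(c+d)/2$. Each point of the compact set $\{H=c\}$ lies in a ball contained in $\{H<\gamma\}$ that meets $\{H<c\}$. So, for small $\delta>0$, every point with $|H-c|\leq\delta$ is joined within $\{H<\gamma\}$ to $\{H<c-2\delta\}$. We also require $d+3\delta<c+\theta$.

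Consider a segment that meets $A$ and on which $c-\delta\leq H\leq d+\delta$. By Lemma \ref{lem:fold} with $a=c-2\delta$, it contains no fold with $H(p_1)\leq c+\delta$ and $H(p_4)>\gamma$.

\step2 \emph{Let $\Gamma$ be a maximal segment in $\{c\leq H\leq d\}$ that meets $A$ and on which $H$ takes both values $c$ and $d$. Then $H|_\Gamma$ is monotone if the ends of $\Gamma$ are at different levels, quasiconvex if both are at level $d$, and quasiconcave if both are at level $c$.}

By maximality, $H$ takes values outside $[c,d]$ arbitrarily close to each end. In the first case, two such points and a pair violating monotonicity form a fold excluded by Step 1.

Let both ends be at level $d$, and suppose that some $q\in\Gamma$ has points of $\Gamma$ with smaller values on both sides. Prolong $\Gamma$ slightly to $[\xi_0,\eta_0]$ with $H(\xi_0),H(\eta_0)>d$, and write $q=(1-t_0)\xi_0+t_0\eta_0$. For $(\xi,\eta)$ in a small ball $\mathcal N\subset\R^{2n}$ about $(\xi_0,\eta_0)$, consider the minima of $H((1-t)\xi+t\eta)$ over $[0,t_0]$ and over $[t_0,1]$. They are attained at parameters $t_1<t_0<t_2$ in the parameter interval of $\Gamma$, and the smaller minimum is close to $c$. If the first minimum were smaller than the second, the parameters $t_1,t_0,t_2,1$ would give an excluded fold. The opposite inequality is ruled out in the same way. So the two minima have a common value $f(\xi,\eta)$, which is continuous.

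We claim that $f$ is constant on $\mathcal N$. Otherwise, for some $\lambda$, an open ball in $\{f>\lambda\}$ has a boundary point $(\xi,\eta)\in\mathcal N$ where $f=\lambda$. With $t_1,t_2$ as above, $f\leq\lambda$ on the part in $\mathcal N$ of each affine space
\[
\{(\xi',\eta'):(1-t_i)\xi'+t_i\eta'=(1-t_i)\xi+t_i\eta\},\qquad i=1,2.
\]
Both spaces are therefore tangent to the ball. This is impossible, because their directions span $\R^{2n}$.

Thus $f\equiv c$, and $H\geq c$ on all small translates of $\Gamma$. Then $c$ is a local minimum value, a contradiction. In the third case, the same argument with maxima shows that $d$ is a local maximum value.

\step3 \emph{Chords.} Let $\Omega\subset A$ be a component of $\{c<H<d\}$ whose boundary meets both levels. A \emph{chord} is a component of the intersection of $\Omega$ with a line. It is \emph{high} if both ends are at level $d$, \emph{low} if both are at level $c$, and \emph{mixed} otherwise.

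An end at level $d$ is \emph{firm} if, continuing along the line, $H$ exceeds $d$ before it takes the value $c$. Firmness at level $c$ is defined symmetrically. If a ray from a point of $\Omega$ first leaves $\Omega$ at a firm end, then all nearby rays first leave $\Omega$ at the same level.

Apply Step 2 to the maximal segment $\Gamma$ containing a mixed chord. In all three cases $H$ is monotone on the chord, and is constant from one of its ends to the corresponding end of $\Gamma$. So \emph{a mixed chord is monotone and has a firm end}.

For a high chord, $\Gamma$ cannot reach the level $c$. Otherwise Step 2 would make $H|_\Gamma$ quasiconvex, and so equal to $d$ off the chord. Hence \emph{both ends of a high chord are firm}, and the same holds for low chords. It follows that the union $\Omega_d$ of the high chords and the union $\Omega_c$ of the low chords are open.

These two sets cover $\Omega$. Indeed, suppose that all chords through $q$ are mixed. The set $\Sigma$ of directions in which $H$ rises monotonically from $q$ to the level $d$ is closed. Then $\Sigma$ and $-\Sigma$ partition the sphere, which is connected since $n\geq2$.

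\step4 \emph{We have $\Omega_c\cap\Omega_d=\emptyset$.} Suppose that a high chord $I_d$ and a low chord $I_c$ meet at $q$, and work in their plane. The directions of high chords and of low chords through $q$ form disjoint nonempty open sets. So some chord through $q$ is mixed.

Let $\mathcal M$ be the set of $(x,y)\in I_d\times I_c$ such that some mixed chord, oriented from level $c$ to level $d$, passes through $x$ and then $y$. We allow $x=y$, so $(q,q)\in\mathcal M$. On $\mathcal M$,
\[
c<\min_{I_d}H\leq H(x)\leq H(y)\leq\max_{I_c}H<d.
\]
Thus $x$ and $y$ stay away from the ends of $I_d$ and $I_c$. Since monotonicity passes to limits, $\mathcal M$ is compact. Choose $(x,y)\in\mathcal M$ maximizing $|x-q|+|y-q|$, with mixed chord $I$.

Take affine coordinates in which $q=0$, $I_d$ is vertical, $I_c$ is horizontal, and the direction of $I$ has positive components. Then $x=(0,-\alpha)$ and $y=(\beta,0)$ with $\alpha,\beta\geq0$. One end of $I$ is firm. Rotate the line slightly about the other end, so that $[x,y]$ moves downward. The chord near $[x,y]$ is still mixed. On one side this follows from firmness. On the other side, the line reaches the pivot without meeting the opposite level. Both $\alpha$ and $\beta$ have increased, which contradicts maximality.

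Since $\Omega$ is connected, it cannot have both a high chord and a low chord.

\step5 \emph{Suppose that $\Omega$ has a low chord.} The function equal to $\exp(2\pi i\frac{H-c}{d-c})$ on $\Omega$ and to $1$ elsewhere is continuous. Write it as $\exp(2\pi i\frac{G-c}{d-c})$, with $G$ continuous on $\R^n$ and $G=H$ on $\Omega$. The range of $G$ is an interval, so $G\in\{c,d\}$ off $\Omega$. The open set $K=\{G>c\}$ is connected, because each of its points is joined to $\Omega$ by a segment in $K$.

Let $G(z)=d$ and $[z,x]\subset K$. A chord along this segment begins at level $d$, so it is mixed and ends beyond $x$. Thus $G$ is nonincreasing on $[z,x]$. Consequently $\{x:[z,x]\subset K\}$ is closed in $K$. It is also open, so it equals $K$. Hence $G$ is nonincreasing along every ray from $z$, and $\{G=d\}$ is convex. As $G$ is constant near infinity, it equals $c$ there.

Every ray from a point of $K$ meets $\Omega$, so $K=\conv\Omega$. Also $A\subset K$, because $H=c$ on $\partial K$. Therefore $K=\conv A$.

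\step6 \emph{Conclusion.} Take a point of $A\cap\{H\geq d\}$ with maximal first coordinate. The ray from it in the direction $e_1$ begins with a mixed chord of some component $\Omega$. A perpendicular chord through a point of this chord is low, so Step 5 gives $G$.

Let $t\in(c,d)$ be ordinary. By monotonicity along rays, $\{c<G<t\}$ is connected, and so is a component of $\{c<H<t\}$. It has a low chord, by the same construction applied to $\{G\geq t\}$. Step 5, with $t$ in place of $d$, shows that $\{G\geq t\}$ is convex. Such $t$ are dense, so $G$ is quasiconcave.
\end{proof}

For such $G$ and $c\leq s<d$, the ring $\{s<G<d\}$ is connected and its convex hull is $\{G>s\}$. Moreover, Lemma \ref{lem:reach} gives
\begin{equation}\label{hull}
\cR_c(A)=\{H>c\}\cap\conv A.
\end{equation}

\subsection{A two-dimensional mechanism}
It remains to exclude a low ridge surrounding a higher peak. We place the maximum of the potential on a slanted segment. (Segments are used for a different purpose in \cite{Z,FS}.) A supersolution then needs a horizontal strip around the segment, whose position is determined by one tip. Reflection exchanges the tips, so reversibility would allow us to shrink the strip forever.

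\begin{prop}\label{prop:needle}
Assume {\rm(A)}. Then $\max_AH>c+\theta$.
\end{prop}

\begin{proof}
Suppose that $H\leq c+\theta$ on $A$.

\step1 \emph{Normalization.} Take $d$ and $G$ from Proposition \ref{prop:ring}. By \eqref{hull}, there is $z$ with $G(z)=d$ and $H(z)>c+\theta$. We restrict $H$ and $G$ to a plane through $z$, as Lemma \ref{lem:section} allows. Choose $a\in(c,d)$, ordinary for the restriction, with $b:=a+\theta<H(z)$.

Let $K=\{G>a\}$, and let $A'$ be the component of $\{H>a\}$ containing $\{a<G<d\}$. Then $H<b$ on $A'$ and $\conv A'=K$, so $z\in\cR_a(A')$. Also $\ol K=\{G\geq a\}$, since $a$ is not a local maximum value.

The set $E=K\cap\{H\leq a\}$ is compact, and it is nonempty because $z\notin A'$. Place the origin at a point of $E$ farthest from $z$, and rotate so that $E\setminus\{0\}\subset\{q_1<0\}$. Then $H(0)=a$. The connected set $K\cap\{q_1\geq0\}\setminus\{0\}$ lies in $A'$. Hence
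\[
B:=\ol K\cap\{H\geq b\}\quad\text{is a compact subset of }K\cap\{q_1<0\}.
\]
Write $K\cap\{q_1=0\}=\{0\}\times(-k_-,k_+)$. After a reflection of $q_2$, we may assume $0<k_-\leq k_+$. Fix $\tau>0$ so small that
\begin{equation}\label{tilt}
q_1-\tau q_2\leq-\tau k_+\quad\text{for all }q\in B.
\end{equation}
Put $y=(-1,\tau)$ and $S=[y,-y]$. For $h>0$, define
\[
T_h(x)=\min\{h+k_+(x_2-\tau),\ h-k_-(x_2-\tau)\},\qquad\Sigma_h=\{T_h>0\}.
\]
Thus $\Sigma_h$ is the strip $\tau-h/k_+<x_2<\tau+h/k_-$. Call $h$ \emph{admissible} if $S\subset\Sigma_h$ and there are continuous functions $w\geq0$ and $W\leq b$ on $\Sigma_h$, with a common period in $x_1$, such that
\[
H(Dw)\geq W\ \text{ in }\Sigma_h,\qquad\inf W>a,\qquad W=b\ \text{ and }\ w<T_h\ \text{ on }S.
\]
We show that some $h$ is admissible, and that every admissible $h$ yields an admissible $h'\leq h-2\tau k_-$. This is absurd, since admissible numbers are positive.

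\step2 \emph{Large $h$ are admissible.} Since $(0,k_+/2)\in A'$, there is $u$ as in \eqref{reach} leading from this point to $z$ within $\{H>a\}$. Dilate $u$ so that $Du=z$ near $S$. Then repeat the compactly supported function $u-k_+x_2/2$ periodically in $x_1$. We get $H(Du)\geq W$ for a suitable $W$. The function $w=u+3h/4$ satisfies $w\geq h/4-C$ on $\Sigma_h$ and $w\leq T_h-h/4+C$ on $S$, with $C$ independent of $h$.

\step3 \emph{Reflection.} Let $h$ be admissible. Let $\alpha=\tau-h/k_+$ be the lower edge of $\Sigma_h$, let $P$ be its width, and let $\Lambda=\{x_2\in\alpha+P\Z\}$. Choose $\lambda>0$ and $\kappa\in(0,1)$ with $w+\lambda<\kappa T_h$ on $S$. Put
\[
v=\min\{w+\lambda,\ \kappa T_h\}.
\]
Near the edges of the strip $v=\kappa T_h$, so $v$ extends continuously and $P$-periodically in $x_2$.

On $\Lambda$ we have $D^-v=\{0\}\times[-\kappa k_-,\kappa k_+]$, where $H\geq a$. Both gradients of $\kappa T_h$ lie in $A'$, and $v=w+\lambda$ near $S$. So $H(Dv)\geq\tilde W$ off $\Lambda$ for some continuous doubly periodic $\tilde W\leq b$ with $\min\tilde W>a$ and $\tilde W=b$ on $S$. For large $j$, the potential
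\[
V_j=\min\{\tilde W,\ a+j\dist(\cdot,\Lambda)\}
\]
has range $[a,b]$, and $H(Dv)\geq V_j$ in $\R^2$. By reversibility, $\ol H_{\check V_j}(0)=\ol H_{V_j}(0)\geq0$. Hence there are periodic $w_j$ with $\min w_j=0$ and $H(Dw_j)\geq\check V_j\geq a$.

Lemma \ref{lem:trap}, applied to $\{G>c\}$, gives $D^-w_j\subset\{G>c\}\cap\{H\geq a\}\subset\ol K$. So a subsequence converges uniformly to a periodic $w'$ with $\min w'=0$. With $W'(x)=\tilde W(-x)$, it satisfies
\begin{equation}\label{limit}
Dw'\in\ol K\ \text{ a.e.},\qquad H(Dw')\geq a\ \text{ in }\R^2,\qquad H(Dw')\geq W'\ \text{ off }-\Lambda.
\end{equation}

\step4 \emph{We have $w'=0$ on the line $\ell=\{x_2=-\alpha\}$.} Let $\psi=\ep|\sin(\pi(x_2+\alpha)/P)|$, with $\ep$ so small that $H(D\psi)<\min W'$ off $-\Lambda$. Then $w'-\psi$ attains its minimum on $-\Lambda$, so $w'\geq\psi$. Hence $w'$ has a zero on $\ell$, and for some $\eta>0$,
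\[
w'\geq\eta|x_2+\alpha|\quad\text{for }|x_2+\alpha|\leq P/2.
\]
Suppose that $w'(s,-\alpha)>0$. By periodicity, $w'$ has a zero $x^0=(s_0,-\alpha)$ with $s_0>s$. Since $a$ is ordinary, there are arbitrarily small $q$ with $H(q)<a$, and these have $q_1<0$. Consider $w'-q\cdot(x-x^0)$ on the rectangle
\[
s\leq x_1\leq s_0+1,\qquad|x_2+\alpha|\leq P/2.
\]
For small $q$ it is positive on the left, top and bottom sides, because $w'$ is. On the right side it is at least $(\eta-|q_2|)|x_2+\alpha|-q_1>0$. It vanishes at $x^0$, so it has an interior minimum. Then \eqref{limit} gives $H(q)\geq a$, a contradiction.

\step5 \emph{The smaller strip.} Since $-y\in\Sigma_h$, we have $-\alpha>\tau$. Put
\[
h'=k_-(-\alpha-\tau)=\frac{k_-}{k_+}h-2\tau k_-\in(0,\ h-2\tau k_-].
\]
The strip $\Sigma_{h'}$ has upper edge $\ell$ and width less than $P$, so it avoids $-\Lambda$. The segment $S=-S$ also avoids $-\Lambda$, and $W'=b$ on it. By \eqref{limit}, the Clarke gradient of $w'$ at points of $S$ lies in $\conv B\subset K$.

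A supporting line of $K$ at $(0,-k_-)$ gives a vector $\nu$ with $\nu_2=-1$ and $q\cdot\nu<k_-$ for all $q\in K$. The point $y-(-\alpha-\tau)\nu$ lies on $\ell$. Along the segment from this point to $y$, the derivative of $w'$ in the direction $\nu$ is at most $k_-$, and it is strictly less near $y$. By Step 4, $w'(y)<h'$. For $x=y+t(1,-\tau)\in S$, \eqref{tilt} now gives
\[
0\leq w'(x)\leq w'(y)-t\tau k_+<h'-t\tau k_+=T_{h'}(x).
\]
In particular $S\subset\Sigma_{h'}$, and the pair $w',W'$ shows that $h'$ is admissible.
\end{proof}

\section{Decomposable Hamiltonians in multi-dimensional spaces}

\subsection{General Hamiltonians}
We first glue together the rings given by Proposition \ref{prop:ring}.

\begin{lem}\label{lem:shell}
Let $n\geq2$ and let $H$ be $\theta$-reversible. Let $-\infty\leq m<H(p)$ and $K=\conv\cR_m(p)$. Assume either that $K$ is bounded, or that $m=-\infty$ and $-H$ is coercive. Suppose that $M:=\max_KH>m+\theta$, and let $C$ be the convex hull of $Z=K\cap\{H=M\}$. Then:
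\begin{itemize}
\item[(a)] the component of $p$ in $\{H>m\}$ meets $\{H>m+\theta\}$;
\item[(b)] $H=M$ on $\partial C$, and the function equal to $M$ on $C$ and to $H$ on $K\setminus C$ is quasiconcave on $K$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:reach}, $Z$ is a compact subset of $\cR_m(p)$. So, for ordinary $c_0>m$ close enough to $m$, we have $Z\subset\cR_{c_0}(p)$ and $c_0+\theta<M$. The component $A_0$ of $p$ in $\{H>c_0\}$ then satisfies (A), and Proposition \ref{prop:needle} gives (a). By \eqref{hull}, $\conv A_0$ increases to $K$ as $c_0\downarrow m$. It therefore suffices to prove (b) on $\conv A_0$.

Choose ordinary numbers $c_0<c_1<\cdots$ and $d_0,d_1,\dots$ with
\[
c_j\uparrow M-\theta,\qquad c_{j+1}<d_j<c_j+\theta,\qquad d_j\to M.
\]
Suppose that $A_j$ is a bounded component of $\{H>c_j\}$ with $Z\subset\conv A_j$. It satisfies (A), so $\max_{A_j}H>d_j$ by Proposition \ref{prop:needle}. Proposition \ref{prop:ring} then gives a function $G_j$ with range $[c_j,d_j]$. Let $A_{j+1}$ be the component of $\{H>c_{j+1}\}$ containing $\{c_{j+1}<G_j<d_j\}$. Then $\conv A_{j+1}=\{G_j>c_{j+1}\}\supset Z$, and the construction continues.

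Put $\Psi_0=G_0$. Let $\Psi_{j+1}=G_{j+1}$ on $\conv A_{j+1}$ and $\Psi_{j+1}=\Psi_j$ elsewhere. Each $\Psi_j$ is quasiconcave, and it equals $H$ on $\conv A_0\setminus C_j$, where $C_j=\{G_j=d_j\}$. Since $H=d_j$ on $\partial C_j$,
\[
C\subset C_j\subset\conv(K\cap\{H\geq d_j\}).
\]
Hence $C_j\to C$ in the Hausdorff distance. It follows that $H=M$ on $\partial C$, and that $\Psi_j$ converges pointwise on $\conv A_0$ to the function in (b).
\end{proof}

\begin{thm}\label{thm:main}
Let $n\geq2$, let $H\in C(\R^n)$ be coercive, and let $\theta>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $H$ is $\theta$-nested.
\item[(ii)] One finite min-max expression in effective Hamiltonians of quasiconvex and quasiconcave Hamiltonians equals $\ol H_V$ for all $V\in C(\T^n)$ with $\osc V\geq\theta$.
\item[(iii)] $H$ is $\theta$-decomposable.
\item[(iv)] $H$ is $\theta$-reversible.
\end{itemize}
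When they hold, $\ol H_V$ is given by \eqref{formula} whenever $\osc V\geq\theta$.
\end{thm}

\begin{proof}
Theorem \ref{thm:formula} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Lemma \ref{lem:qc} gives (iii)$\Rightarrow$(iv).

Assume (iv). We build the tree from the root. After replacing $H$ by $-H$ if necessary, each node will be a hump $K$ of the form in Lemma \ref{lem:shell}, with $\inf_KH=m$. The root $\R^n$ has this form, with $m=-\infty$.

Given such a node, let $M$ and $C$ be as in that lemma. Any $q\in C$ with $H(q)<M$ is interior to $C$. By Lemma \ref{lem:reach},
\[
J(q)=\conv\cR(\{H<M\},q)
\]
lies in $C$, and $H=M$ on its boundary. So $J(q)$ is a well. Replacing $H$ by $M$ on all these wells gives the quasiconcave function in Lemma \ref{lem:shell}(b).

If $\osc_{J(q)}H>\theta$, then $J(q)$ is a node of the same form for $-H$. By Lemma \ref{lem:shell}(a), the component of $q$ in $\{H<M\}$ then meets $\{H<M-\theta\}$. By uniform continuity, each such component contains a ball of fixed radius, so $C$ contains only finitely many of them. Since $J(q)$ depends only on the component, $K$ has finitely many children.

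All nodes other than the root lie in one compact set. For each of them, the levels of $\partial K$ and $\partial C$ differ by more than $\theta$. By uniform continuity, diameters drop by a fixed amount in each generation. So the construction terminates, and $H$ is $\theta$-nested.
\end{proof}

\begin{rem}
By \eqref{sign}, condition (iv) is Seeger's identity $\ol{(-H)}_{-V}=-\ol H_V$ for all $V$ of oscillation $\theta$. If it fails, then by approximation it fails for a smooth $V$ of oscillation $\theta$.

For $n\geq2$, the double well $\min\{|p-e_1|,|p+e_1|\}$ is not quasiconvex and has no hump at its minimum level. So evenness is lost at every oscillation, as the computations in \cite[Section 3.2]{QTY} suggested.
\end{rem}

\subsection{Radially symmetric Hamiltonians}
Let $\varphi\in C([0,\infty))$ be coercive. Put $r_0=\infty$ and $\varphi(r_0)=\infty$. Let $r_{k+1}$ be the largest minimum point of $\varphi$ on $[0,r_k]$ if $k$ is even, and the largest maximum point if $k$ is odd. With $\sup\emptyset=0$, define
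\[
\theta_*=\sup\big\{|\varphi(r_k)-\varphi(r_{k+1})|:\ \varphi\text{ is not monotone on }(r_{k+1},r_k)\big\}\in[0,\infty].
\]

\begin{cor}\label{cor:radial}
Let $n\geq2$, $H(p)=\varphi(|p|)$ and $\theta>0$. If $\theta\geq\theta_*$, then $H$ is $\theta$-nested. If $\theta<\theta_*$, then $H$ is not $\theta$-decomposable, and $\ol H_V$ is not even for some smooth $V$ with $\osc V=\theta$.
\end{cor}

\begin{proof}
The nonempty balls $B_{r_k}$ are alternately wells and humps. Their oscillations $|\varphi(r_k)-\varphi(r_{k+1})|$ decrease to $0$, because $r_k$ converges. If $\theta\geq\theta_*$, these balls satisfy Definition \ref{def:nested}.

Conversely, let $H$ be $\theta$-reversible and $|\varphi(r_k)-\varphi(r_{k+1})|>\theta$. Suppose that $k$ is odd; for even $k$, use $-H$. Let $m=\varphi(r_k)$, and let $|p|=r\in(r_{k+1},r_k)$ with $\varphi(r)>m$. Spheres are connected, so Lemma \ref{lem:reach} gives $\ol B_r\subset\conv\cR_m(p)\subset B_{r_k}$. Lemma \ref{lem:shell} applies with $C=\{|q|\leq r_{k+1}\}$ and shows that $\varphi$ is nonincreasing on $[r_{k+1},r]$. Since $\varphi\geq m$ on $[0,r_k]$, it is nonincreasing on $(r_{k+1},r_k)$. Hence $\theta\geq\theta_*$.
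\end{proof}

\begin{rem}
Among piecewise strictly monotone profiles, $\theta_*=0$ means that the local minima are nonincreasing and the local maxima are nondecreasing in $r$. So the ordering hypothesis of \cite[Section 2.3]{QTY}, with weak inequalities, is necessary for a decomposition that holds for all small potentials.

If $0$ is the only global minimum point of $\varphi$ and $\varphi$ is not monotone, then $\theta_*=\infty$. This covers hypothesis (H8) of \cite{QTY}. The conditional formula in \cite[Remark 4]{QTY} has an even right-hand side. For $n\geq2$ it therefore fails for some potential of any prescribed oscillation.
\end{rem}

\begin{rem}
Let $\varphi$ be piecewise linear with values $2,0,1,0$ at $r=0,1,2,3$, and let $\varphi(r)=r-3$ for $r\geq3$. Then $\theta_*=2$. Yet the restriction of $\varphi(|p|)$ to any line satisfies condition (i) of Theorem \ref{thm:1d} below, for every $\theta$. So potentials depending on one linear variable cannot replace Proposition \ref{prop:needle}.
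\end{rem}

\section{Appendix: The one-dimensional case}

For a bounded interval $I=(l,r)$, let
\[
\Phi_I(q)=\max\Big\{\min_{[l,q]}H,\ \min_{[q,r]}H\Big\}\quad\text{for }q\in\ol I.
\]
Extend $\Phi_I$ continuously, with derivative $-1$ to the left of $I$ and $1$ to the right. It is quasiconvex and coercive, and $\Phi_I\leq H$ on $\ol I$.

\begin{thm}\label{thm:1d}
Let $H\in C(\R)$ be coercive and let $\theta>0$. The following are equivalent.
\begin{itemize}
\item[(i)] Whenever $a$ and $a+\theta$ are ordinary, $H$ is monotone on each component of $\{a<H<a+\theta\}$ whose ends are at different levels.
\item[(ii)] For all $V\in C(\T)$ with $\osc V=\theta$ and all $p\in\R$,
\[
\ol H(p)=\sup_{I\ni p}\ \min\Big\{\ol{\Phi_I}(p),\ \min_{\partial I}H-\max V\Big\}.
\]
\item[(iii)] $H$ is $\theta$-decomposable.
\item[(iv)] $H$ is $\theta$-reversible.
\end{itemize}
\end{thm}

\begin{proof}
As before, (ii)$\Rightarrow$(iii)$\Rightarrow$(iv). If (i) fails on some component, there are points just beyond its ends with $H<a$ and $H>a+\theta$. They are the outer points of a fold satisfying Lemma \ref{lem:fold}, so (iv) fails. It remains to derive (ii) from (i). Normalize $\min V=0$.

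\step1 Let $p\in I$ and $\ol H(p)<\min_{\partial I}H-\theta$. By Lemma \ref{lem:trap}, the superdifferentials of a corrector lie in $I$. The corrector is thus a subsolution for $\Phi_I$, and $\ol{\Phi_I}(p)\leq\ol H(p)$. This proves ``$\geq$''.

\step2 Let $\mu$ exceed the supremum, with $\mu$ and $\mu+\theta$ ordinary. Taking small intervals and using \eqref{bounds}, we get $H(p)<\mu+\theta$. Let $I$ be the component of $p$ in $\{H<\mu+\theta\}$, which is a well. Then $\ol{\Phi_I}(p)<\mu$, and so $\min_IH<\mu$.

Apply Lemma \ref{lem:basic} to $F=\max\{H^I,\mu\}$, taking as humps the components of $\{H>\mu\}$ compactly contained in $I$. Their oscillations are less than $\theta$. By (i), the flattened function is $\max\{\Phi_I,\mu\}$. Hence $\ol F(p)=\max\{\ol{\Phi_I}(p),\mu\}=\mu$. The superdifferentials of a corrector for $F$ lie in $\{F\leq\mu+\theta\}=\ol I$, where $H\leq F$. Therefore $\ol H(p)\leq\mu$, which proves ``$\leq$''.
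\end{proof}

\end{document}
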